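\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Prob}{\mathbb P}
\newcommand{\bfx}{\boldsymbol x}
\newcommand{\bfy}{\boldsymbol y}
\newcommand{\bfa}{\boldsymbol a}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\renewcommand{\epsilon}{\varepsilon}

\title{A Short Proof of the Optimality of Gradient-MUSIC}
\author{Claude}
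\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fannjiang, Li and Liao proved that Gradient-MUSIC recovers a nonharmonic Fourier sum from $2m-1$ noisy samples at the minimax rates when the frequencies are at least $8\pi/m$ apart. Their argument rests on a description of the MUSIC landscape, obtained by comparing it with a Fej\'er kernel up to the third derivative and evaluating the error terms on a computer. We derive this description from one two-sided inequality for the projection onto the signal subspace. Applied to the steering vector, the inequality gives the height of the landscape. Applied to the derivative of that vector, it gives the curvature. Applied to a sum and a difference of the two, it gives the slope. The only nonelementary ingredient in this analysis is the large sieve, and the arithmetic can be done by hand. We obtain the landscape theorem and the recovery theorems for deterministic and Gaussian noise, with the same algorithm, the same separation and noise thresholds, and better constants.
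\end{abstract}

\noindent{\bf 2020 Math Subject Classification:} 42A05, 42A10, 90C26, 94A12

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

In spectral estimation one observes
\begin{equation}\label{eq:model}
\tilde y_k=y_k+\eta_k,\qquad y_k=\sum_{j=1}^s a_je^{ikx_j},\qquad k=-m+1,\dots,m-1,
\end{equation}
and wants to find the frequencies $x_j\in\T=\R/2\pi\Z$ and the amplitudes $a_j\in\C\setminus\{0\}$. Schmidt's MUSIC method \cite{Schmidt} turns the data into a function $\tilde q$ on $\T$, the \emph{landscape}, whose deepest minima estimate the frequencies. Gradient-MUSIC, due to Fannjiang, Li and Liao \cite{FLL}, locates these minima by thresholding $\tilde q$ on a coarse grid and then running gradient descent.

The main result of \cite{FLL} is that this algorithm attains the minimax error rates for deterministic noise when the frequencies are $8\pi/m$ apart, with constants independent of $s$. The difficult step is the landscape theorem \cite[Theorem 5.9]{FLL}. It says that $\tilde q$ has a well near each frequency, with a convex bottom and monotone walls, and that $\tilde q$ is large everywhere else. Its proof uses ten preparatory lemmas, which involve Wedin's theorem and sums of the derivatives of the Dirichlet kernel up to order three. The final constants are evaluated numerically. The purpose of this paper is to give a proof short enough to be checked in full on paper.

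\subsection{Our approach and contributions}

{\bf One inequality.} Let $\phi(t)$ be the unit steering vector and let $P$ be the orthogonal projection onto the span of the vectors $\phi(x_k)$. The noiseless landscape is $q=1-\|P\phi\|^2$. For every vector $w$ and every $j$,
\begin{equation}\label{eq:idea}
|\phi(x_j)^*w|^2\le\|Pw\|^2\le\frac43\sum_{k=1}^s|\phi(x_k)^*w|^2 .
\end{equation}
The left side is immediate and the right side is the large sieve. Suppose $w$ is a real combination of $\phi(t)$ and $\phi'(t)$, and $x_j$ is the frequency nearest to $t$. Then the terms with $k\ne j$ are bounded by one explicit series. This is Lemma~\ref{lem:key}.

One might expect \eqref{eq:idea} to control only the values of $q$, since inequalities cannot be differentiated. However, for any real $c$,
\[
2c\,q'=\|P(\phi-c\phi')\|^2-\|P(\phi+c\phi')\|^2 .
\]
We apply the left side of \eqref{eq:idea} to the first term and the right side to the second. On the walls of a well, a suitable fixed $c$ makes the first term dominate. The curvature at the bottom of the well comes from $w=\phi'$, and the height outside the wells comes from $w=\phi$. We never need to approximate $q$ by a kernel, to perturb a basis, or to take a third derivative.

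\medskip
{\bf Results.} We prove the landscape theorem, the convergence theorem, and the two recovery theorems of \cite{FLL}, which are Theorems 5.9, 5.11, 4.1 and 4.2 there. No result of \cite{FLL} is assumed. Table~\ref{tab} compares the constants, and each entry on the right is stronger than the one on its left.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|}\hline
{\bf Quantity} & {\bf In \cite{FLL}} & {\bf Here}\\ \hline
Range of $m$ & $m\ge100$ & $m\ge12$\\
Displacement of the minima & $7\vartheta/m$ & $5\vartheta/m$\\
$\tilde q\,''/m^2$ at the bottom of a well & $[0.0271,\,0.269]$ & $[1/32,\,1/5]$\\
Lower bound for $|\tilde q\,'|$ on the walls & $0.0306\,m$ & $0.06\,m$\\
Upper bound for $|\tilde q\,'|$ on the walls & $0.292\,m^2|t-\tilde x_j|$ & $0.2\,m^2|t-\tilde x_j|$\\
Lower bound for $\tilde q$ outside the wells & $0.529$ & $0.58$\\
Optimization error after $n$ steps & $77\pi(0.839)^n/m$, $n\ge31$ & $7(13/16)^n/m$, $n\ge10$\\
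Frequency error & $55\,\nu/m$ & $34\,\nu/m$\\
Amplitude error & $455\,a_{\max}\nu$ & $71\,a_{\max}\nu$\\ \hline
\end{tabular}
\caption{Constants under separation $8\pi/m$. Here $\vartheta\le0.01$ is the subspace error and $\nu=\|\bfeta\|_p/(a_{\min}m^{1/p})\le3/1600$ is the noise level.}
\label{tab}
\end{table}

\subsection{Literature review}

{\bf The original proof.} The algorithm and the form of all four theorems come from \cite{FLL}. We also keep several of its ideas: the bound $\tilde q(x_j)\le\vartheta^2$, the division of the descent into two phases, the treatment of the noise matrix, and the use of the large sieve at intermediate nodes in the amplitude estimate. What we replace is the landscape analysis in \cite[Section 9]{FLL}.

\medskip
{\bf Later landscape theorems.} Fannjiang and Li \cite{FL} extend Gradient-MUSIC to higher dimensions. They prove a general theorem under conditions on the measurement kernel, and verify these conditions for a sufficiently large separation constant. Fannjiang and Nguyen \cite{FN} treat measurements on a sphere. They obtain a value gap from a frame bound, and locate each minimum by dividing a gradient bound by a curvature bound. Our proofs of parts (a) and (e) of Theorem~\ref{thm:landscape} follow that pattern. The wells in \cite{FN} are balls of strong convexity, whereas the wells of \cite{FLL} extend beyond the convex region, and this is where we use polarization. Huber and Li \cite{HL} obtain the optimal rates for Root-MUSIC under a large enough separation, and quote a curvature bound from \cite{FLL}.

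\medskip
{\bf Gram matrix bounds.} The conditioning of the Gram matrix has long been used to study MUSIC \cite{F11,LF}. It also drives the analysis of a similar objective for tensor decomposition by Kileel, Klock and Pereira \cite{KKP}. Thus \eqref{eq:idea} is not new. Our contribution is to apply it to combinations of $\phi$ and $\phi'$, so that it gives the whole landscape theorem.

\subsection{Organization}

Section~\ref{sec:prelim} recalls the algorithm and the two published results that we use. Section~\ref{sec:main} states the recovery theorems, and Section~\ref{sec:theory} states the results behind them. The key inequality is proved in Section~\ref{sec:landscape}. The theorems are proved in Section~\ref{sec:proofs}, and two supporting lemmas in Section~\ref{sec:lemmas}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\sigma_k$ for the $k$-th largest singular value, and $M^+$ for the pseudoinverse of $M$. Distances on $\T$ are taken modulo $2\pi$. For $\bfx=\{x_j\}_{j=1}^s$, let $\Delta(\bfx)=\min_{j\ne k}|x_j-x_k|$, with $\Delta(\bfx)=2\pi$ if $s=1$. Let $a_{\min}$ and $a_{\max}$ be the smallest and largest of the $|a_j|$. Logarithms are natural. A standard complex normal variable has independent real and imaginary parts of variance $1/2$.

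\section{Preliminaries}\label{sec:prelim}

\subsection{The landscape and the algorithm}

Let $I(m)=\{-\frac{m-1}2,-\frac{m-3}2,\dots,\frac{m-1}2\}$, and define
\[
\phi(t)=\frac1{\sqrt m}\big[e^{ikt}\big]_{k\in I(m)},\qquad F(\bfx)=\big[\phi(x_1)\ \cdots\ \phi(x_s)\big].
\]
We have $\phi(t+2\pi)=\pm\phi(t)$, and the sign affects none of the estimates below. Let $U$ be the range of $F(\bfx)$, and let $\tilde U\subseteq\C^m$ be another subspace of dimension $s$. Denote the orthogonal projections onto them by $P$ and $\tilde P$. The two landscapes and the subspace error are
\[
q(t)=1-\|P\phi(t)\|^2,\qquad \tilde q(t)=1-\|\tilde P\phi(t)\|^2,\qquad
\vartheta=\|P-\tilde P\|=\|(I-\tilde P)P\|.
\]
For $\bfy\in\C^{2m-1}$, let $T(\bfy)=[y_{k-\ell}]_{k,\ell\in I(m)}$. In the model \eqref{eq:model}, put $T=T(\bfy)$ and $\tilde T=T(\tilde\bfy)=T+T(\bfeta)$. Then
\begin{equation}\label{eq:factor}
T=m\sum_{k=1}^s a_k\phi(x_k)\phi(x_k)^*=m\,F(\bfx)\diag(\bfa)F(\bfx)^*.
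\end{equation}

\medskip\noindent
{\bf Gradient-MUSIC, with the parameters of \cite{FLL}.} Fix an integer $n$ and a finite grid $G\subseteq\T$ that has a point within $1/(2m)$ of every point of $\T$.
\begin{enumerate}
\item Let $\hat s$ be the number of singular values of $\tilde T$ that are at least $0.0525\,\sigma_1(\tilde T)$. Let $\tilde U$ be the span of the first $\hat s$ left singular vectors.
\item Accept the points $t\in G$ with $\tilde q(t)<0.529$. A \emph{cluster} is a maximal run of cyclically consecutive accepted grid points. Starting from any one point of each cluster, apply the map $t\mapsto t-6\tilde q\,'(t)/m^2$ a total of $n$ times. The resulting points form $\hat\bfx$.
\item With $\hat F=F(\hat\bfx)$, let $\hat\bfa$ be the diagonal of $m^{-1}\hat F^+\tilde T(\hat F^+)^*$.
\end{enumerate}
We index $\hat\bfx$ so that it best matches $\bfx$.

\subsection{Two published results}

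The first is the two-sided large sieve. It follows from the Hilbert inequality of Montgomery and Vaughan \cite{MV}; see \cite{Moitra,AB} for the matrix form.

\begin{proposition}\label{prop:sieve}
If $\beta>1$ and $\Delta(\bfx)\ge2\pi\beta/m$, then all eigenvalues of $F(\bfx)^*F(\bfx)$ lie in $[1-1/\beta,\,1+1/\beta]$.
\end{proposition}

The second is needed only for Gaussian noise. It is a special case of \cite[Theorem 4.1.1]{Tropp}.

\begin{proposition}\label{prop:tropp}
Let $M_k$ be finitely many complex $m\times m$ matrices with $\sum_k\|M_k\|^2\le V$, and let $\gamma_k$ be independent real standard normal variables. Then $\Prob\{\|\sum_k\gamma_kM_k\|\ge r\}\le2m\,e^{-r^2/(2V)}$ for all $r\ge0$.
\end{proposition}

\section{Main results}\label{sec:main}

\subsection{Deterministic perturbations}

\begin{theorem}[Deterministic noise]\label{thm:det}
Let $m\ge12$, $\Delta(\bfx)\ge8\pi/m$ and $a_{\max}\le10a_{\min}$. Suppose that $\|\bfeta\|_p\le\nu\,a_{\min}m^{1/p}$ for some $p\in[1,\infty]$ and $0<\nu\le3/1600$. If $n\ge\max\{10,\,5\log(1/\nu)\}$, then Gradient-MUSIC returns exactly $s$ frequencies, and
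\begin{equation}\label{eq:main}
\max_j|x_j-\hat x_j|\le\frac{34\,\nu}m,\qquad \max_j|a_j-\hat a_j|\le71\,a_{\max}\nu .
\end{equation}
\end{theorem}

Taking $\nu=\|\bfeta\|_p/(a_{\min}m^{1/p})$ gives \cite[Theorem 4.1]{FLL}, which makes the stronger assumption $n\ge\max\{31,\,6\log(15/\nu)\}$.

\begin{remark}[Optimality]
The two-point argument of \cite[Lemma 4.3]{FLL} shows that these rates are sharp. Let $m>4s$, $x_j=8\pi(j-1)/m$ and $a_j=r_0>0$. Increase either $x_s$ by $\nu/(2m)$ or $a_s$ by $r_0\nu/2$. The new signal still satisfies the hypotheses. Each sample changes by at most $r_0\nu/2$, so the change is an admissible noise vector. Hence no estimator can guarantee a frequency error below $\nu/(4m)$ or an amplitude error below $r_0\nu/4$.
\end{remark}

\subsection{Stochastic noise}

\begin{theorem}[Gaussian noise]\label{thm:gauss}
Let $m\ge12$, $\Delta(\bfx)\ge8\pi/m$ and $a_{\max}\le10a_{\min}$. Let $\bfeta\sim\mathcal N(0,\Sigma)$ be complex Gaussian, where $\Sigma$ is diagonal and positive definite. For $\tau>1$, set
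\[
\nu=\frac{\tau\sqrt{\tr(\Sigma)\log m}}{a_{\min}\,m},
\]
and let $n\ge\max\{10,\,5\log(1/\nu)\}$. Then, with $c=7\cdot10^{-6}$ and with probability at least
\[
1-2m^{1-\tau^2}-2m\exp\Big(-\frac{c\,a_{\min}^2m^2}{\tr(\Sigma)}\Big),
\]
Gradient-MUSIC returns exactly $s$ frequencies and \eqref{eq:main} holds.
\end{theorem}

This is \cite[Theorem 4.2]{FLL} with explicit constants. Both theorems are proved in Section~\ref{pf:main}.

\section{General theory}\label{sec:theory}

\subsection{The shape of the landscape}

In the next two theorems, $\tilde U$ is any subspace of dimension $s$ that is close to $U$. It need not come from Step 1.

\begin{theorem}[Landscape]\label{thm:landscape}
Let $m\ge12$, $\Delta(\bfx)\ge8\pi/m$ and $\vartheta\le0.01$. Then $\tilde q$ has critical points $\tilde x_1,\dots,\tilde x_s$ with the following properties, where $B_j=\{t\in\T:|t-\tilde x_j|\le4\pi/(3m)\}$.
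\begin{enumerate}[\rm(a)]
\item $|\tilde x_j-x_j|\le5\vartheta/m$.
\item $m^2/32\le\tilde q\,''(t)\le m^2/5$ whenever $|t-\tilde x_j|\le\pi/(3m)$.
\item $\tilde x_j$ is a local minimum, and $\tilde q(\tilde x_j)\le\tilde q(x_j)\le\vartheta^2$.
\item $\tilde q\,'(\tilde x_j+r)\ge0.06\,m$ and $\tilde q\,'(\tilde x_j-r)\le-0.06\,m$ for $\pi/(3m)\le r\le4\pi/(3m)$.
\item $\tilde q(t)\ge0.58$ for $t\notin B_1\cup\dots\cup B_s$.
\item $|\tilde q\,'(t)|\le m^2|t-\tilde x_j|/5$ for all $t$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{pf:landscape}.

\subsection{Convergence of the descent}

\begin{theorem}[Frequency estimation]\label{thm:descent}
Under the hypotheses of Theorem~\ref{thm:landscape}, Step 2 finds exactly $s$ clusters. For $n\ge10$, its output satisfies
\[
\max_j|x_j-\hat x_j|\le\frac{5\vartheta+7(13/16)^n}{m}\le\frac1m .
\]
\end{theorem}

The proof is in Section~\ref{pf:descent}.

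\subsection{Subspace and amplitude estimation}

Steps 1 and 3 are covered by two lemmas, which are proved in Section~\ref{sec:lemmas}. In both, $m\ge12$, $\Delta(\bfx)\ge8\pi/m$, and
\[
\epsilon:=\frac{\|T(\bfeta)\|}{m\,a_{\min}} .
\]

\begin{lemma}\label{lem:subspace}
If $a_{\max}\le10a_{\min}$ and $\epsilon\le3/800$, then Step 1 gives $\hat s=s$ and $\vartheta\le8\epsilon/3\le0.01$.
\end{lemma}

\begin{lemma}\label{lem:amp}
If $\hat\bfx$ has $s$ points and $\delta:=m\max_j|x_j-\hat x_j|\le1$, then Step 3 gives
\[
\max_j|a_j-\hat a_j|\le2a_{\max}\delta+\tfrac32a_{\min}\epsilon .
\]
\end{lemma}

\section{Landscape analysis}\label{sec:landscape}

Throughout this section, $m\ge12$ and $\Delta(\bfx)\ge8\pi/m$.

\subsection{Rescaling}

We use the variable $u=mt/2$. The frequencies become points $u_k=mx_k/2$, which are defined modulo $m\pi$ and are at least $4\pi$ apart. The steering vector becomes
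\[
\psi(u)=\phi(2u/m)=\frac1{\sqrt m}\big[e^{i\xi u}\big]_{\xi\in\Xi},
\]
where $\Xi$ consists of the midpoints of the $m$ equal subintervals of $[-1,1]$. By Jensen's inequality on each subinterval, $\frac1m\sum_\xi|\xi|^r\le\frac1{r+1}$ for $r\ge1$. Also $\frac1m\sum_\xi\xi^2=\frac13(1-m^{-2})\ge0.33$. Therefore
\begin{equation}\label{eq:norms}
\|\psi\|=1,\qquad 0.33\le\|\psi'\|^2\le\tfrac13,\qquad\|\psi''\|^2\le\tfrac15 .
\end{equation}
We have $\psi(v)^*\psi(u)=D(u-v)$ and $\psi(v)^*\psi'(u)=D'(u-v)$, where $D$ is the Dirichlet kernel
\[
D(u)=\frac1m\sum_{\xi\in\Xi}\cos(\xi u)=\frac{\sin u}{S(u)},\qquad S(u)=m\sin(u/m).
\]
For $0<u\le\pi$,
\begin{equation}\label{eq:D}
0\le\frac{\sin u}u\le D(u)\le1,\qquad
0<0.33\,u-\frac{u^3}{30}\le-D'(u)\le\min\Big\{\frac u3,\frac12\Big\}.
\end{equation}
The bounds on $D$ use $0<S(u)\le u$. For those on $D'$, write $-D'(u)=\frac1m\sum_\xi|\xi|\sin(|\xi|u)$, and use the moment bounds above together with $y-y^3/6\le\sin y\le\min\{y,1\}$ for $y\ge0$.

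\subsection{The key inequality}

\begin{lemma}\label{lem:key}
Let $u\in\R$, and let $u_j$ be a frequency nearest to $u$ modulo $m\pi$. For real $\lambda$ and $\mu$, put $c_k=\lambda D(u-u_k)+\mu D'(u-u_k)$. Then
\[
c_j^2\le\big\|P\big(\lambda\psi(u)+\mu\psi'(u)\big)\big\|^2\le\frac43\,c_j^2+\frac{\lambda^2+\mu^2}{15}.
\]
\end{lemma}

\begin{proof}
Let $w=\lambda\psi(u)+\mu\psi'(u)$ and $F=F(\bfx)$, so that $c_k=\psi(u_k)^*w$. The lower bound holds because $\psi(u_j)$ is a unit vector in $U$. Since $P=F(F^*F)^{-1}F^*$, Proposition~\ref{prop:sieve} with $\beta=4$ gives $\|Pw\|^2\le\frac43\sum_kc_k^2$. By Cauchy--Schwarz, it remains to show that
\begin{equation}\label{eq:tail}
\sum_{k\ne j}\big(D(u-u_k)^2+D'(u-u_k)^2\big)\le\frac1{20}.
\end{equation}

The real numbers $u_k+\ell m\pi$, for $1\le k\le s$ and $\ell\in\Z$, are at least $4\pi$ apart. List them as $z_0,z_1,\dots$ in order of distance from $u$, with $z_0\equiv u_j$. An interval containing $z_0,\dots,z_i$ has length at least $4\pi i$, so $|z_i-u|\ge2\pi i$. The expansion $\csc^2y=\sum_{\ell\in\Z}(y-\ell\pi)^{-2}$ now gives
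\[
\sum_{k\ne j}\frac1{S(u-u_k)^2}=\sum_{k\ne j}\sum_{\ell\in\Z}\frac1{(u-u_k-\ell m\pi)^2}\le\sum_{i\ge1}\frac1{(2\pi i)^2}=\frac1{24}.
\]
For $k\ne j$, the point $v=u-u_k$ is at least $2\pi$ from $m\pi\Z$. Hence $|S(v)|\ge m\sin(2\pi/m)\ge12\sin(\pi/6)=6$. Since $|S'|\le1$, at this point we have
\[
S^2(D^2+D'^2)=\sin^2v+\Big(\cos v-\frac{S'}{S}\sin v\Big)^2\le1+\frac1{|S|}+\frac1{S^2}<\frac65 .
\]
The last two displays prove \eqref{eq:tail}.
\end{proof}

\section{Proofs of theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:landscape}}\label{pf:landscape}

Put $g(u)=q(2u/m)$ and $\tilde g(u)=\tilde q(2u/m)$. Passing from $u$ back to $t$ multiplies an $\ell$-th derivative by $(m/2)^\ell$. Since $\tilde g-g=\psi^*(P-\tilde P)\psi$, the bounds \eqref{eq:norms} give
\begin{equation}\label{eq:noise}
|\tilde g-g|\le\vartheta,\qquad|\tilde g\,'-g'|\le2\vartheta/\sqrt3 .
\end{equation}
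The matrix $R=I-2\tilde P$ is unitary and $\tilde g=\frac12+\frac12\psi^*R\psi$. So at every point
\begin{equation}\label{eq:upper}
|\tilde g\,''|\le\|\psi'\|^2+\|\psi''\|\le\tfrac13+\tfrac1{\sqrt5}<\tfrac45 .
\end{equation}
Fix $j$. A translation in $u$ multiplies $\psi$ by a diagonal unitary matrix, so we may assume that $u_j=0$. Then Lemma~\ref{lem:key} applies with this $j$ whenever $|u|\le2\pi$.

\medskip
{\bf Curvature: parts (a), (b), (c) and (f).} Let $Q=I-\tilde P$, so that $\tilde g=\|Q\psi\|^2$, and let $|u|\le\pi$. Since $\psi(0)\in U$,
\begin{equation}\label{eq:Qpsi}
\|Q\psi(u)\|\le\|Q\psi(0)\|+\|\psi(u)-\psi(0)\|\le\vartheta+|u|/\sqrt3 .
\end{equation}
Lemma~\ref{lem:key} with $(\lambda,\mu)=(0,1)$, together with $|D'(u)|\le|u|/3$, gives
\[
\|Q\psi'\|^2\ge(1-\vartheta)\|\psi'\|^2-\|P\psi'\|^2\ge0.99\cdot0.33-\frac{4u^2}{27}-\frac1{15}\ge0.26-\frac{4u^2}{27}.
\]
Combining these two bounds with $\|\psi''\|\le1/\sqrt5$, we get
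\[
\tilde g\,''=2\|Q\psi'\|^2+2\Re\big((Q\psi)^*\psi''\big)\ge0.51-0.52\,|u|-0.3\,u^2 .
\]
Thus $\tilde g\,''\ge0.49$ for $|u|\le0.025$, and $\tilde g\,''\ge1/8$ for $|u|\le0.55$.

The function $g$ has a minimum at $0$, so \eqref{eq:noise} gives $|\tilde g\,'(0)|\le2\vartheta/\sqrt3\le0.49\cdot2.5\,\vartheta$. Hence $\tilde g\,'$ vanishes at a point $\tilde u$ with $|\tilde u|\le2.5\,\vartheta\le0.025$. Setting $\tilde x_j=2\tilde u/m$ proves (a). Since $\pi/6+0.025<0.55$, the lower bound in (b) follows. The upper bound in (b), and part (f), follow from \eqref{eq:upper}. By convexity and \eqref{eq:Qpsi}, we have $\tilde g(\tilde u)\le\tilde g(0)\le\vartheta^2$, which proves (c).

\medskip
{\bf Slope: part (d).} If $\pi/6\le u-\tilde u\le2\pi/3$, then $0.49\le u\le2.12$. Apply Lemma~\ref{lem:key} with $(\lambda,\mu)=(1,\mp2)$:
\begin{align*}
4g'&=\|P(\psi-2\psi')\|^2-\|P(\psi+2\psi')\|^2\\
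&\ge(D-2D')^2-\tfrac43(D+2D')^2-\tfrac13
=-8DD'-\tfrac13(D+2D')^2-\tfrac13 .
\end{align*}
By \eqref{eq:D}, both $D$ and $-2D'$ lie in $[0,1]$, so $(D+2D')^2\le1$. Using \eqref{eq:D} once more,
\[
g'(u)\ge-2D(u)D'(u)-\frac16\ge2\sin u\,\Big(0.33-\frac{u^2}{30}\Big)-\frac16 .
\]
The product on the right has positive concave factors. It is therefore log-concave, and its minimum on $[0.49,2.12]$ is attained at an endpoint. Its values there exceed $2\cdot0.47\cdot0.32$ and $2\cdot0.85\cdot0.18$, and both numbers exceed $0.3$. By \eqref{eq:noise},
\[
\tilde g\,'(u)\ge0.3-\frac16-\frac{0.02}{\sqrt3}>0.12 .
\]
For negative $u$, exchange $\psi-2\psi'$ and $\psi+2\psi'$. Since $D$ is even and $D'$ is odd, the same calculation gives $\tilde g\,'(u)<-0.12$. This proves (d).

\medskip
{\bf Height: part (e).} Let $t$ lie outside all the arcs $B_k$, and let $u_j$ now be a frequency nearest to $u=mt/2$. Then
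\[
2<2\pi/3-0.025\le|u-u_j|\le m\pi/2,
\]
so $|S(u-u_j)|\ge m\sin(2/m)>1.99$. Lemma~\ref{lem:key} with $(\lambda,\mu)=(1,0)$ and \eqref{eq:noise} give
\[
\tilde g(u)\ge1-\frac4{3\cdot1.99^2}-\frac1{15}-0.01>0.58 .
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:descent}}\label{pf:descent}

The letters below refer to the parts of Theorem~\ref{thm:landscape}. By (e), every accepted point lies in some $B_j$. There is a grid point $t$ within $1/(2m)$ of $\tilde x_j$. By (c) and (f), it satisfies $\tilde q(t)\le\vartheta^2+1/40$, so it is accepted. By (b) and (d), $\tilde q$ first decreases and then increases on $B_j$, so the accepted points in $B_j$ are consecutive. By (a), the gaps between the arcs $B_j$ are longer than $1/m$, so each gap contains a rejected grid point. Hence there are exactly $s$ clusters, one in each $B_j$.

For $t\in B_j$, put $v=m(t-\tilde x_j)$. One step of the descent sends $v$ to $v^+=v-6\tilde q\,'(t)/m$. Suppose $v\ge0$, the other case being symmetric. Parts (f), (b) and (d) give, respectively,
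\[
v^+\ge-\frac v5,\qquad v^+\le\frac{13}{16}\,v\quad\text{if }v\le\frac\pi3,\qquad v^+\le v-0.36\quad\text{if }\frac\pi3\le v\le\frac{4\pi}3 .
\]
So $|v|$ decreases by at least $0.36$ at each step while it exceeds $\pi/3$. This lasts at most nine steps, because $9\cdot0.36>\pi$. After that, each step multiplies $|v|$ by at most $13/16$. Since $(16/13)^9<6.5$,
\[
m|\hat x_j-\tilde x_j|\le\frac\pi3\Big(\frac{13}{16}\Big)^{n-9}\le7\Big(\frac{13}{16}\Big)^n .
\]
The right side is less than $0.9$ for $n\ge10$. Adding (a) completes the proof. \qed

\subsection{Proofs of Theorems~\ref{thm:det} and~\ref{thm:gauss}}\label{pf:main}

We first show that the conclusions hold whenever
\begin{equation}\label{eq:good}
\epsilon\le\min\{2\nu,\,3/800\}.
\end{equation}
Since $\log(16/13)>1/5$, the condition on $n$ gives $(13/16)^n\le\nu$. By Lemma~\ref{lem:subspace} and Theorem~\ref{thm:descent}, the algorithm returns $s$ frequencies, and $\delta=m\max_j|x_j-\hat x_j|$ satisfies
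\[
\delta\le1\qquad\text{and}\qquad\delta\le5\cdot\tfrac83\cdot2\nu+7\nu\le34\,\nu .
\]
Lemma~\ref{lem:amp} then bounds the amplitude error by $68a_{\max}\nu+3a_{\min}\nu$. This gives \eqref{eq:main}.

To verify \eqref{eq:good}, write $T(\bfeta)=\sum_k\eta_kJ_k$, where $J_k$ has ones on one diagonal and zeros elsewhere. Note that $\|J_k\|=1$. In Theorem~\ref{thm:det}, H\"older's inequality gives
\[
\|T(\bfeta)\|\le\|\bfeta\|_1\le2m^{1-1/p}\|\bfeta\|_p,
\]
so $\epsilon\le2\nu\le3/800$.

In Theorem~\ref{thm:gauss}, write $\eta_k=\sqrt{\Sigma_{kk}/2}\,(\gamma_k+i\gamma_k')$ with independent real standard normal variables $\gamma_k,\gamma_k'$. Proposition~\ref{prop:tropp} applies with $V=\tr(\Sigma)$ and gives
\[
\Prob\{\epsilon\ge r\}\le2m\exp\Big(-\frac{r^2a_{\min}^2m^2}{2\tr(\Sigma)}\Big).
\]
Take $r=\sqrt2\,\nu$ and $r=3/800$. By the union bound, \eqref{eq:good} holds with the stated probability. \qed

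\section{Proofs of lemmas}\label{sec:lemmas}

\subsection{Proof of Lemma~\ref{lem:subspace}}

By \eqref{eq:factor} and Proposition~\ref{prop:sieve}, the matrix $T$ has range $U$, and
\[
\sigma_s(T)\ge0.75\,ma_{\min},\qquad\sigma_1(T)\le1.25\,ma_{\max}\le12.5\,ma_{\min}.
\]
By Weyl's inequality, the noise moves each singular value by at most $\|T(\bfeta)\|<0.004\,ma_{\min}$. Therefore
\[
\frac{\sigma_{s+1}(\tilde T)}{\sigma_1(\tilde T)}\le\frac{0.004}{0.746}<0.0525<\frac{0.746}{12.504}\le\frac{\sigma_s(\tilde T)}{\sigma_1(\tilde T)},
\]
and so $\hat s=s$. Next, $\|(I-\tilde P)T\|\le\sigma_{s+1}(\tilde T)+\|T(\bfeta)\|\le2\|T(\bfeta)\|$. Since $P=TT^+$, we conclude that $\vartheta\le2\|T(\bfeta)\|/\sigma_s(T)\le8\epsilon/3$. \qed

\subsection{Proof of Lemma~\ref{lem:amp}}

Choose real representatives with $|x_k-\hat x_k|\le\delta/m$. Any set formed by taking one point between $x_k$ and $\hat x_k$ for each $k$ has separation at least $(8\pi-2)/m>6\pi/m$. So Proposition~\ref{prop:sieve} applies to it with $\beta=3$.

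Fix $j$, let $w^*$ be the $j$-th row of $\hat F^+$, and put $f(t)=w^*\phi(t)$. Then $\|w\|^2\le3/2$. Moreover $f(\hat x_j)=1$ and $f(\hat x_k)=0$ for $k\ne j$. By \eqref{eq:factor},
\[
\hat a_j=\sum_{k=1}^sa_k|f(x_k)|^2+\frac1m\,w^*T(\bfeta)w,
\]
and the last term has modulus at most $\frac32a_{\min}\epsilon$.

Put $d_k=f(x_k)-f(\hat x_k)$. Then $|d_k|\le(\delta/m)|f'(\zeta_k)|$, where $\zeta_k$ maximizes $|f'|$ between $x_k$ and $\hat x_k$. We have $f'=i(Kw)^*\phi$ with $K=\diag(k)_{k\in I(m)}$, and $\|K\|\le m/2$. Proposition~\ref{prop:sieve} at the points $\zeta_k$ gives
\[
\sum_k|d_k|^2\le\frac{\delta^2}{m^2}\cdot\frac43\|Kw\|^2\le\frac{\delta^2}2 .
\]
Consequently, since $\delta\le1$,
\[
\Big|\sum_ka_k|f(x_k)|^2-a_j\Big|\le a_{\max}\Big(2|d_j|+\sum_k|d_k|^2\Big)\le a_{\max}\Big(\sqrt2\,\delta+\frac{\delta^2}2\Big)\le2a_{\max}\delta .
\]
This completes the proof. \qed

\end{document}
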